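\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{prob}[theo]{Problem}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Two problems on cycle lengths and colorings of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a recoloring operation on digraphs which leads either to a good coloring or to directed cycles with prescribed residues. We use it, together with one construction, to settle two problems of Chen, Ma and Zang and to bound the chromatic number of a strong digraph by its number of cycle lengths.

Our results are as follows.
\begin{enumerate}
\item Given a strong digraph and $k\geq 2$, one can find in polynomial time a proper $k$-coloring or a directed cycle of length $1$ modulo $k$.
\item Given any digraph and $k\geq 2$, one can find in polynomial time an acyclic $k$-coloring or directed cycles of all lengths modulo $k$ through a common arc.
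\item For each odd $l\geq 3$, it is coNP-hard to decide whether a strong digraph with odd circumference $l$ has the largest possible chromatic number, $l+1$.
\item A strong digraph with $t$ distinct directed cycle lengths has chromatic number at most $4t+2$.
\end{enumerate}
The first two results answer the algorithmic question of Chen, Ma and Zang in full. The third shows that their characterization problem has no efficiently verifiable solution unless $\mathrm{NP}=\mathrm{coNP}$. The fourth is optimal up to the constant factor.
\end{abstract}

\section{Introduction}
Restrictions on the cycle lengths of a graph often force its chromatic number to be small. For undirected graphs, many such bounds can be read from a depth-first search tree, and so they come with fast algorithms. Bondy \cite{Bondy} showed that the phenomenon extends to strong digraphs: the chromatic number is at most the length of a longest directed cycle. Here the hypothesis concerns directed cycles only, while the coloring has to respect every arc. Chen, Ma and Zang \cite{CMZ} extended Bondy's theorem to cycle lengths modulo an integer. They left open whether their colorings can be found efficiently, and which digraphs attain their bound in terms of odd cycles. We settle both problems.

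All paths and cycles in digraphs are directed, and $|P|$ is the number of arcs of a path or cycle $P$. The {\it chromatic number} $\chi(D)$ of a digraph $D$ is that of its underlying graph. A vertex coloring is {\it acyclic} if no cycle is monochromatic. In running times, $n$ and $m$ are the numbers of vertices and arcs of the input.

\subsection{Cycle lengths modulo a fixed integer}
Tuza \cite{Tuza} proved that a graph with no cycle of length $1$ modulo $k$ is $k$-colorable, and asked whether this holds for strong digraphs. Diwan, Kenkre and Vishwanathan \cite{DKV} studied other residues in graphs. The following result \cite[Theorems 1, 3 and 4]{CMZ} answered Tuza's question and covered every residue.

\begin{theo}[Chen, Ma and Zang \cite{CMZ}]\label{thm:CMZ}
Let $k\geq 2$ and $1\leq r\leq k$ be integers.
\begin{enumerate}
\item[(i)] A strong digraph with no cycle of length $1$ modulo $k$ has a proper $k$-coloring.
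\item[(ii)] A digraph with no cycle of length $r$ modulo $k$ has an acyclic $k$-coloring.
\item[(iii)] A graph with no cycle of length $r$ modulo $k$ has a proper $k$-coloring if $r\neq 2$, and a proper $(k+1)$-coloring if $r=2$.
\end{enumerate}
\end{theo}

The proofs in \cite{CMZ} use ear decompositions in which the ears are selected according to their lengths modulo $k$, and they do not give efficient algorithms. Such algorithms were known for (iii) when $r=1$ \cite{Tuza} and when $r=2$ \cite{DKV}. This led to the closing question of \cite{CMZ}.

\begin{ques}[Chen, Ma and Zang \cite{CMZ}]\label{ques:alg}
Are there efficient combinatorial algorithms for finding the colorings in Theorem \ref{thm:CMZ}?
\end{ques}

Our main tool is stated for circular colorings, which were introduced by Vince \cite{Vince}. For positive integers $p\geq 2q$, a {\it $(p,q)$-coloring} of $D$ is a map $c:V(D)\to\Z_p$ such that $c(y)-c(x)\in\{q,\ldots,p-q\}$ for every arc $xy$. Thus a $(k,1)$-coloring is a proper $k$-coloring.

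\begin{theo}\label{thm:main}
Given a strong digraph $D$ and positive integers $p\geq 2q$, one can find in $O(pnm)$ time either a $(p,q)$-coloring of $D$, or a cycle $C$ such that $q|C|$ is congruent modulo $p$ to one of $1,\ldots,2q-1$.
\end{theo}

\noindent For undirected graphs, the existence of one of these two objects follows from a theorem of Zhu \cite{Zhu}. For $q=1$ and fixed $p\geq 3$, each of the two objects is NP-hard to detect on its own; see \cite{GJS} and \cite{APY}.

For acyclic colorings, a single algorithm deals with all residues at once.

\begin{theo}\label{thm:acyclic}
Given a digraph $D$ and an integer $k\geq 2$, one can find in $O((n+m)^2)$ time either an acyclic $k$-coloring of $D$, or $k$ cycles through a common arc whose lengths are pairwise distinct modulo $k$.
\end{theo}

Neither proof uses Theorem \ref{thm:CMZ}, so we also get a short new proof of that theorem. We deduce the answer to Question \ref{ques:alg} right away.

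\begin{theo}\label{thm:answer}
All the colorings in Theorem \ref{thm:CMZ} can be found in polynomial time, even when $k$ and $r$ are part of the input.
\end{theo}

\begin{proof}
We may assume $k<n$, since otherwise all vertices can receive different colors. For (i), apply Theorem \ref{thm:main} with $p=k$ and $q=1$. For (ii), apply Theorem \ref{thm:acyclic}. For (iii) with $r\neq 2$, replace each edge by two opposite arcs. The only new cycle length is $2$, so (ii) applies, and an acyclic coloring of this digraph is a proper coloring of the graph.

The case $r=2$ of (iii) is known \cite{DKV}; here is a short argument. Order the vertices by a depth-first search. The earlier neighbors of a vertex $v$ are ancestors of $v$. Their depths are distinct modulo $k$, as otherwise two of them would form, with $v$ and the tree path between them, a cycle of length $2$ modulo $k$. Hence greedy coloring uses at most $k+1$ colors.
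\end{proof}

\subsection{Odd circumference}
The {\it odd circumference} $l(D)$ of a non-bipartite graph or strong digraph $D$ is the length of a longest odd cycle in $D$. Erd\H{o}s and Hajnal \cite{EH} proved that $\chi(G)\leq l(G)+1$ for graphs. Kenkre and Vishwanathan \cite{KV} showed that equality holds exactly when $G$ contains $K_{l(G)+1}$. Chen, Ma and Zang extended the inequality to strong digraphs and posed the corresponding extremal problem.

\begin{prob}[Chen, Ma and Zang \cite{CMZ}]\label{prob:ext}
Characterize the strong digraphs $D$ with $\chi(D)=l(D)+1$.
\end{prob}

We show that the directed problem is very different from the undirected one. For each fixed value of the odd circumference, the extremal digraphs encode the general graph coloring problem.

\begin{theo}\label{thm:hard}
Let $l\geq 3$ be odd. From any graph $G$ one can construct in polynomial time a Hamiltonian digraph $D$ with $l(D)=l$, with no cycle of length two and no $l+1$ pairwise adjacent vertices, such that $\chi(D)=l+1$ if and only if $\chi(G)>l$.

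Consequently, it is coNP-hard to decide whether a strong digraph with odd circumference $l$ has chromatic number $l+1$.
\end{theo}

\noindent This settles Problem \ref{prob:ext} in the negative, in the following precise sense. Unless $\mathrm{NP}=\mathrm{coNP}$, no property in NP singles out the extremal digraphs among the strong digraphs with odd circumference $l$. In particular, they cannot then be described as those containing a member of some family of digraphs that is recognizable in polynomial time.

In contrast, the bound $l(D)+1$ itself can always be achieved efficiently. So Theorem \ref{thm:hard} shows that the next result cannot be improved by even one color, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theo}\label{thm:odd}
Given a non-bipartite strong digraph, one can find in polynomial time an odd cycle $C$ and a proper coloring with at most $|C|+1$ colors.
\end{theo}

\subsection{The number of cycle lengths}
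Gy\'arf\'as \cite{Gyarfas} and Mih\'ok and Schiermeyer \cite{MS} bounded the chromatic number of a graph by a linear function of its number of odd and of even cycle lengths, respectively. Such bounds do not depend on how long the cycles are. This suggests replacing the length of a longest cycle in Bondy's theorem by the number of cycle lengths.

A graph with few cycle lengths has a vertex of small degree, but a strong digraph need not have one. For example, take large sets $A$ and $B$, a vertex $s$, and all arcs from $s$ to $A$, from $A$ to $B$ and from $B$ to $s$. Every cycle of this digraph has length three. Theorem \ref{thm:CMZ}(i) gives no bound either, since one length can be congruent to $1$ modulo every small integer. Theorem \ref{thm:main} avoids this difficulty because the modulus $p/q$ need not be an integer.

\begin{theo}\label{thm:count}
Every strong digraph with $t$ distinct cycle lengths has chromatic number at most $4t+2$. A proper coloring with at most $4t+2$ colors can be found in polynomial time, without knowing $t$.
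\end{theo}

\noindent A strong tournament on $t+2$ vertices has chromatic number $t+2$ and at most $t$ cycle lengths. Hence the linear order is best possible. We do not know the best constant factor.

The paper proceeds as follows. Section \ref{sec:prelim} introduces the recoloring operation. Theorems \ref{thm:main} and \ref{thm:acyclic} are proved in Sections \ref{sec:circ} and \ref{sec:acyclic}. Section \ref{sec:odd} contains the proofs of Theorems \ref{thm:hard} and \ref{thm:odd}, and Section \ref{sec:count} contains the proof of Theorem \ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}
Digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed, and they form a cycle of length two. Paths and cycles do not repeat vertices, and a path may consist of a single vertex. A digraph is {\it strong} if it has at least two vertices and there is a path from each vertex to each other vertex. We write $d(x)$ for the number of arcs incident with $x$, and $d^-(x)$ for the in-degree of $x$. An arc $xy$ {\it leaves} a vertex set $R$ if $x\in R$ and $y\notin R$; it {\it enters} $R$ if $x\notin R$ and $y\in R$. An arithmetic operation on colors counts as one step.

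Let $c$ be a $(p,q)$-coloring, with colors represented by $0,\ldots,p-1$. The colors of adjacent vertices differ by at least $q$. Hence $x\mapsto\lfloor c(x)/q\rfloor$ is a proper coloring with at most $\lceil p/q\rceil$ colors.

Now fix $p\geq 2q$ and an arbitrary map $c:V(D)\to\Z_p$. The {\it slack} of an arc $xy$ is the integer $\sigma(xy)\in\{0,\ldots,p-1\}$ satisfying
\[
\sigma(xy)\equiv c(y)-c(x)-q \pmod p.
\]
An arc is {\it tight} if its slack is zero, and {\it bad} if its slack exceeds $p-2q$. Thus $c$ is a $(p,q)$-coloring exactly when no arc is bad. A path is {\it tight} if all its arcs are tight. Summing the definition along a cycle $C$ gives
\begin{equation}\label{eq:sum}
q|C|\equiv-\sum_{e\in C}\sigma(e)\pmod p.
\end{equation}

A vertex set $R$ is {\it closed} if no tight arc leaves it. To {\it shift} $R$ is to add $1$ to the color of every vertex in $R$.

\begin{lem}\label{lem:shift}
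Shifting a closed set $R$ changes the slacks as follows.
\begin{enumerate}
\item[(a)] An arc with both ends or neither end in $R$ keeps its slack.
\item[(b)] The slack of an arc leaving $R$ decreases by one.
\item[(c)] The slack of an arc entering $R$ increases by one, unless it was $p-1$, in which case it becomes zero.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $p$, the three changes are $0$, $-1$ and $+1$. In (b), the old slack is positive because $R$ is closed.
\end{proof}

The operation itself is not new. Shifting colors along tight paths is the generalized Kempe change used for graphs by Moore and West \cite{MW}, following Tuza \cite{Tuza}. Coloring by potentials modulo an integer goes back to Minty \cite{Minty}, and potentials that grow by one along an ear are used in \cite{CMZ}. Our task is to arrange the shifts so that the process stops after polynomially many of them. The way strong connectivity enters in Lemma \ref{lem:count} is related to the coherent cyclic orders of Bessy and Thomass\'e \cite{BT}.

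\section{Circular colorings}\label{sec:circ}
This section proves Theorem \ref{thm:main}. Fix a strong digraph $D$, integers $p\geq 2q$ and a vertex $s$. Choose a spanning out-tree rooted at $s$, and color each vertex by $q$ times its depth, modulo $p$. All arcs of this tree are then tight.

If there is no bad arc, the algorithm outputs the current coloring. Otherwise it chooses a bad arc $uv$ and performs a {\it phase}, which repeats the following step until $uv$ is tight.
\begin{quote}
Compute the set $R$ of vertices reachable from $v$ by tight paths. If $u\in R$, output the cycle formed by $uv$ and a tight path from $v$ to $u$, and stop. If $u\notin R$, shift $R$.
\end{quote}
When the phase ends, the algorithm again looks for a bad arc. Every set $R$ that is shifted is closed, so Lemma \ref{lem:shift} applies to every shift. A phase may create many new bad arcs.

\begin{lem}\label{lem:correct}
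A phase has at most $2q-1$ steps. If it outputs a cycle $C$, then $q|C|$ is congruent modulo $p$ to one of $1,\ldots,2q-1$.
\end{lem}

\begin{proof}
The arc $uv$ enters each set shifted during the phase. Its slack starts in $\{p-2q+1,\ldots,p-1\}$. By Lemma \ref{lem:shift}(c), it rises by one at each shift until it passes from $p-1$ to zero. So there are at most $2q-1$ steps, and $uv$ is bad at the start of each. If a cycle $C$ is output, all its arcs other than $uv$ are tight. By \eqref{eq:sum}, we have $q|C|\equiv p-\sigma(uv)\pmod p$, and $1\leq p-\sigma(uv)\leq 2q-1$.
\end{proof}

\begin{lem}\label{lem:root}
At the start of each phase, every vertex is reachable from $s$ by a tight path. The vertex $s$ is never shifted.
\end{lem}

\begin{proof}
The first assertion holds for the initial coloring. Assume that it holds at the start of a phase with bad arc $uv$. For each vertex $x$, fix a path $P_x$ from $s$ to $x$ that is tight at this moment. Let $R_1,\ldots,R_j$ be the sets shifted in this phase, in order. If $j=0$, the algorithm has stopped and there is nothing to prove.

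By Lemma \ref{lem:shift}(a), the tight paths from $v$ within $R_i$ remain tight after $R_i$ is shifted. Hence $R_1\subseteq\cdots\subseteq R_j$.

We claim that $P_x$ avoids $R_j$ whenever $x\notin R_j$. If not, some arc $yz$ of $P_x$ leaves $R_j$. Let $i$ be the least index with $y\in R_i$. Before the $i$th shift of the phase, neither $y$ nor $z$ has changed color, so $yz$ is still tight. But $yz$ leaves the closed set $R_i$, a contradiction.

Since $u\notin R_j$, the claim shows that $P_u$ avoids $R_j$. In particular, $s$ is not shifted in this phase. Suppose that the phase ends with $uv$ tight. For $x\notin R_j$, the path $P_x$ is still tight. For $x\in R_j$, we obtain a tight path from $s$ to $x$ by following $P_u$, then $uv$, and then a tight path from $v$ to $x$ within $R_j$. The lemma follows by induction on the number of phases.
\end{proof}

\begin{lem}\label{lem:count}
Each vertex is shifted at most $(p-1)(n-1)$ times in total.
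\end{lem}

\begin{proof}
At any moment, let $h(x)$ be the number of times that $x$ has been shifted so far. For an arc $xy$, consider the integer
\[
\sigma(xy)+h(x)-h(y).
\]
It is at most $p-1$ at the beginning. By Lemma \ref{lem:shift}, each shift either leaves it unchanged or decreases it by $p$. Since $\sigma(xy)\geq 0$, we always have
\begin{equation}\label{eq:lip}
h(x)\leq h(y)+p-1.
\end{equation}
As $D$ is strong, each vertex $x$ has a path to $s$ with at most $n-1$ arcs. Also $h(s)=0$ by Lemma \ref{lem:root}. Applying \eqref{eq:lip} along this path gives $h(x)\leq (p-1)(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every step either stops the algorithm or shifts a nonempty set. So the algorithm terminates by Lemma \ref{lem:count}. Its output is a coloring without bad arcs or, by Lemma \ref{lem:correct}, a cycle of the required kind.

We maintain the slacks and a doubly linked list of the bad arcs. A step that shifts $R$ needs to inspect only the arcs incident with $R$, so it takes $O(\sum_{x\in R}d(x))$ time. By Lemma \ref{lem:count}, these steps take $O(pn\sum_x d(x))=O(pnm)$ time altogether. The initialization, and a final step that outputs a cycle, take $O(m)$ time.
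\end{proof}

\section{Acyclic colorings}\label{sec:acyclic}
To prove Theorem \ref{thm:acyclic}, we add the vertices one at a time. Throughout this section we take $p=k$ and $q=1$. Thus an arc $xy$ is tight when $c(y)=c(x)+1$, and it is monochromatic when its slack is $k-1$.

\begin{lem}\label{lem:keep}
Suppose that a closed set $R$ is shifted in an acyclic $k$-coloring. Then no monochromatic arc of the new coloring leaves $R$, and the new coloring is acyclic.
\end{lem}

\begin{proof}
By Lemma \ref{lem:shift}(b), every arc leaving $R$ has slack at most $k-2$ after the shift. So a monochromatic cycle of the new coloring lies inside $R$ or avoids $R$. In either case it was monochromatic before the shift, which is impossible.
\end{proof}

\begin{lem}\label{lem:extend}
Let $v$ be a vertex of a digraph $D$. Given an acyclic $k$-coloring of $D-v$, one can find in $O((d^-(v)+1)(n+m))$ time either an acyclic $k$-coloring of $D$, or an arc $zv$ together with cycles of all lengths modulo $k$ through $zv$.
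\end{lem}

\begin{proof}
We recolor $D-v$ in rounds. In each round, let $Y$ be the set of out-neighbors of $v$ that have color $0$. Let $R$ be the set of vertices reachable from $Y$ by tight paths in $D-v$. We shift $R$, and then test whether giving $v$ the color $0$ yields an acyclic coloring of $D$. If so, we stop. By Lemma \ref{lem:keep}, the coloring of $D-v$ stays acyclic in every round.

Let $c'$ be the coloring after the shift in some round. We have two facts.
\begin{itemize}
\item[(a)] For each $x\in R$, there is a path from $v$ to $x$ of length $c'(x)$ modulo $k$.
\item[(b)] If the test fails, then some in-neighbor $z$ of $v$ satisfies $z\in R$ and $c'(z)=0$.
\end{itemize}
For (a), take a tight path within $R$ from some $y\in Y$ to $x$, and prepend the arc $vy$. We have $c'(y)=1$, and $c'$ increases by one along each later arc.

For (b), a monochromatic cycle must pass through $v$. Deleting $v$ from it leaves a path of color $0$ from an out-neighbor $y$ of $v$ to an in-neighbor $z$ of $v$, where possibly $y=z$. If $y\notin R$, then $y$ had color $0$ before the shift, so $y\in Y\subseteq R$, a contradiction. Thus $y\in R$. No monochromatic arc of $D-v$ leaves $R$, by Lemma \ref{lem:keep}, and so $z\in R$.

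Suppose that the test fails in each of the first $d^-(v)+1$ rounds. Then (b) gives the same vertex $z$ in two rounds $i<j$. This vertex has color $0$ after both rounds, and it is shifted in round $j$. So the number of times it is shifted in rounds $i+1,\ldots,j$ is a positive multiple of $k$. Hence, for each $a\in\Z_k$, there is a round in which $z$ is shifted and receives color $a$. By (a), there are paths from $v$ to $z$ of all lengths modulo $k$. Adding the arc $zv$ gives the required cycles.

A round consists of one graph search and one acyclicity test, so it takes $O(n+m)$ time. We store the search forest of each round, and read the paths in (a) from these forests.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $v_1,\ldots,v_n$ be the vertices of $D$. For $i=1,\ldots,n$, apply Lemma \ref{lem:extend} to the vertex $v_i$ of the subdigraph induced by $\{v_1,\ldots,v_i\}$, using the coloring found at the previous stage. Either some application returns the required cycles, or the last one returns an acyclic $k$-coloring of $D$. Since $\sum_i(d^-(v_i)+1)=m+n$, the total time is $O((n+m)^2)$.
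\end{proof}

\section{Odd circumference}\label{sec:odd}
We begin with the upper bound, which follows quickly from Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Apply Theorem \ref{thm:main} with $q=1$ and $p=2,4,6,\ldots$ until it returns a coloring. A cycle of length $1$ modulo $p$ has at least $p+1$ vertices, so this happens for some even $p\leq n+1$. Since the digraph is not bipartite, $p\geq 4$. The previous run returned a cycle $C$ of length $1$ modulo $p-2$. This cycle is odd and $|C|\geq p-1$. So the coloring uses at most $|C|+1$ colors.
\end{proof}

For Theorem \ref{thm:hard} we use digraphs whose cycles are easy to list.

\begin{lem}\label{lem:back}
Let $D$ consist of the path $0,1,\ldots,M$ and some backward arcs $(j,i)$ with $j>i$. Then every cycle of $D$ consists of one backward arc $(j,i)$ and the path $i,i+1,\ldots,j$, and hence has length $j-i+1$.
\end{lem}

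\begin{proof}
Let $i$ and $j$ be the least and the greatest vertex of a cycle $C$. An arc increases the label by at most one, so the part of $C$ from $i$ to $j$ visits all of $i,\ldots,j$. The part from $j$ to $i$ therefore has no internal vertex, and it is a single backward arc. The part from $i$ to $j$ uses no backward arc, because the first such arc would lead to a vertex already visited.
\end{proof}

The same lemma shows that the residue $1$ in Theorem \ref{thm:CMZ}(i) cannot be replaced by another residue, however many colors are allowed. Indeed, join every two multiples of $k$ in $\{0,\ldots,Nk\}$ by a backward arc. The resulting digraph is strong and has $N+1$ pairwise adjacent vertices, but all its cycles have length $1$ modulo $k$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $V(G)=\{1,\ldots,N\}$, where $N\geq 1$. Put $M=N(l+3)-1$, and for $1\leq i\leq N$ put
\[
a_i=(i-1)(l+3),\qquad b_i=a_i+l,\qquad B_i=\{a_i,a_i+1,\ldots,b_i\}.
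\]
Since $l$ is odd, each $a_i$ is even, while $M$ and each $b_i$ are odd. Let $D$ consist of the path $0,1,\ldots,M$ and the following backward arcs:
\begin{enumerate}
\item the arcs $(y,x)$ such that $x$ and $y$ lie in the same set $B_i$ and $2\leq y-x\leq l-1$;
\item the arc $(b_j,a_i)$ for each edge $ij$ of $G$ with $i<j$;
\item the arc $(M,0)$.
\end{enumerate}

The last arc makes $D$ Hamiltonian, and hence strong. By Lemma \ref{lem:back}, the arcs of the second and third types lie only on even cycles, of length greater than $l$. The arcs of the first type give exactly the lengths $3,\ldots,l$. So $l(D)=l$, and $D$ has no cycle of length two.

In the underlying graph, $B_i$ induces $K_{l+1}$ with the edge $a_ib_i$ removed. Only $a_i$ and $b_i$ have neighbors outside $B_i$. Every vertex outside $\bigcup_iB_i$ has degree two, and so lies in no clique of size $l+1$. A clique containing a vertex of $B_i\setminus\{a_i,b_i\}$ lies in $B_i$ and has size at most $l$. The vertices $a_1,b_1,\ldots,a_N,b_N$ induce a bipartite graph. Therefore $D$ has no $l+1$ pairwise adjacent vertices.

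We claim that $D$ is $l$-colorable if and only if $G$ is. Let $c$ be a proper $l$-coloring of $D$. The vertices of $B_i\setminus\{a_i,b_i\}$ use $l-1$ colors, so $c(a_i)=c(b_i)$. By the arcs of the second type, $i\mapsto c(a_i)$ is a proper coloring of $G$. Conversely, take a proper $l$-coloring of $G$. Give $a_i$ and $b_i$ the color of $i$, and give the other $l-1$ vertices of $B_i$ the other $l-1$ colors. The remaining vertices have degree two and can be colored greedily, since $l\geq 3$. This proves the claim.

Theorem \ref{thm:odd} gives $\chi(D)\leq l+1$. Hence $\chi(D)=l+1$ if and only if $\chi(G)>l$. The last assertion of the theorem follows because $l$-colorability of graphs is NP-complete for every fixed $l\geq 3$ \cite{GJS}.
\end{proof}

\section{The number of cycle lengths}\label{sec:count}
To prove Theorem \ref{thm:count}, we choose $p/q$ so that the cycle in Theorem \ref{thm:main} cannot have any of $t$ given lengths.

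\begin{lem}\label{lem:modulus}
Let $L\subseteq\{2,\ldots,n\}$ have size $t\geq 0$. One can find, in time polynomial in $n$, positive integers $p$ and $q$ with $p\leq 2n$ and $2\leq p/q\leq 4t+2$ such that, for every $a\in L$, the integer $qa$ is congruent modulo $p$ to none of $1,\ldots,2q-1$.
\end{lem}

\begin{proof}
Write $\rho=p/q$. The condition fails for $a$ exactly when $0<a-j\rho<2$ for some integer $j$. Since $a\geq 2$, such a $j$ is positive. So we need $\rho$ to avoid the open intervals
\[
I(a,j)=\Big(\frac{a-2}{j},\,\frac aj\Big),\qquad a\in L,\ j\geq 1.
\]
Put $\alpha=2t+2$ and $J=[\alpha,2\alpha-2]$. The closed interval $J$ has length $2t$.

Fix $a\in L$, and suppose that $i$ is the least index for which $I(a,i)$ meets $J$. If $I(a,j)$ also meets $J$, then
\[
j\alpha<a<i(2\alpha-2)+2\leq 2i\alpha.
\]
Hence $i\leq j\leq 2i-1$. So at most $i$ of the intervals $I(a,j)$ meet $J$, and each of them has length $2/j\leq 2/i$. Their total length is at most $2$.

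Summing over $a\in L$, the intervals that meet $J$ have total length at most $2t$. Finitely many open intervals of total length at most $2t$ cannot cover a closed interval of length $2t$. Let $\rho$ be the least point of $J$ that is not covered. Then $\rho=\alpha$, or $\rho$ is the right endpoint $a/j$ of one of these intervals. Take $(p,q)=(\alpha,1)$ or $(p,q)=(a,j)$, respectively. In both cases $p\leq 2n$, since $t\leq n-1$. There are $O(n^2)$ candidates for $(p,q)$, and each can be tested directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $D$ be a strong digraph with $t$ distinct cycle lengths. We maintain a set $L$ of cycle lengths of $D$, starting with $L=\emptyset$. Choose $p$ and $q$ for $L$ by Lemma \ref{lem:modulus}, and apply Theorem \ref{thm:main}. If it returns a cycle $C$, then $|C|\notin L$ by the choice of $p$ and $q$. We then add $|C|$ to $L$ and repeat.

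After at most $t+1\leq n$ applications, we obtain a $(p,q)$-coloring with
\[
p/q\leq 4|L|+2\leq 4t+2.
\]
As observed in Section \ref{sec:prelim}, it yields a proper coloring with at most $4t+2$ colors. Each application takes $O(n^2m)$ time because $p\leq 2n$, so the whole procedure runs in polynomial time.
\end{proof}

\end{document}
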